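# Stable moduli spaces of hermitian forms for arbitrary Poincaré structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Grothendieck-Witt space of a Poincaré category is a stable moduli space of hermitian forms whenever the duality preserves the heart of an exhaustive weight structure. This removes the connectivity hypothesis from the weight theorem of Hebestreit and Steimle. We deduce the stable homology of the automorphism group of every Poincaré object in such a category, and give an explicit stable range under a stable rank condition. The proof replaces surgery on objects by an algebraic form of the stable homological stability of Galatius and Randal-Williams.

## 1. Introduction

The classical Grothendieck-Witt space of a ring is the group completion of its groupoid of unimodular forms, so its homology is the stable homology of orthogonal groups. The Grothendieck-Witt space
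$$\mathcal{GW}(\mathcal C,Q)=\Omega|\mathrm{Cob}(\mathcal C,Q)|$$
of a Poincaré category [CDH⁺I, CDH⁺II] is more accessible to computation, but its definition offers no such interpretation.

The weight theorem of Hebestreit and Steimle [HS, 8.1.2] connects the two. Suppose that $\mathcal C$ has an exhaustive weight structure with heart $\mathcal H$, and that

* (a) the duality $D$ preserves $\mathcal H$;
* (b) $Q$ takes connective values on $\mathcal H$.

Then $\mathcal{GW}(\mathcal C,Q)$ is the group completion of the space $\mathrm{Pn}^{\mathrm{ht}}(\mathcal C,Q)$ of Poincaré objects in $\mathcal H$.

Condition (b) is a serious restriction. It typically fails for the homotopy symmetric structure of a ring in which $2$ is not invertible. It fails for the visible structure of a spherical fibration of negative even rank, with the weights shifted so that (a) holds. Unless the linear part of $Q$ vanishes, it also fails for all sufficiently negative even shifts of $Q$, with the weights adjusted in the same way.

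Schlichting and Marlowe–Schlichting [Sch, MS] have since proved a comparison theorem for non-split exact form categories. There too the Poincaré structure is derived from forms on the heart. In general these forms do not even generate $\pi_0\mathcal{GW}(\mathcal C,Q)$, see Example 6.3.1. The goal of this paper is to find the moduli spaces that work without (b).

### 1.1. Saturated forms

From now on we assume only (a). Regard the linear part $\Lambda$ of $Q$ as an object of $\mathrm{Ind}(\mathcal C)$. A hermitian form $q\in\Omega^\infty Q(T)$ then determines a map $T\to\Lambda$, its *Wu class*. We write $F_T$ for the fibre of this map, and call the form *saturated* if $F_T$ is connective.

An object of $\mathrm{Ind}(\mathcal C)$ is of *finite type* if it receives a map with connective fibre from an object of $\mathcal C$. Saturated forms can only exist if $\Lambda$ is of finite type. We therefore also allow *ind-forms*, that is, filtered diagrams $T=(T_i)_{i\in I}$ of forms. Such a diagram is saturated if $\operatorname{colim}F_{T_i}$ is connective.

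Every form $T$ has a boundary $\partial T=\mathrm{cof}(T\to DT)$, which is an object of the cobordism category. The space $\mathrm{Hom}_{\mathrm{Cob}}(0,Z)$ is the moduli space of forms with boundary $Z$, and maps of forms induce cobordisms of boundaries. For an ind-form $T$, gluing on these cobordisms turns every form with boundary $\partial T_i$ into a new ind-form. Let
$$\mathcal N(\partial T)\subseteq\operatorname*{colim}_{i}\mathrm{Hom}_{\mathrm{Cob}}(0,\partial T_i)$$
consist of the components for which this new ind-form is saturated. There is a canonical map
$$\mathcal N(\partial T)\longrightarrow\operatorname*{colim}_i\mathrm{Hom}_{|\mathrm{Cob}|}(0,\partial T_i)\simeq\mathcal{GW}(\mathcal C,Q),$$
where the equivalence uses the paths given by the $T_i$.

The $\mathbb E_\infty$-monoid $\mathcal M=\mathrm{core}(\mathcal H)$ acts on these spaces by adding hyperbolic forms. Write $\mathrm O(T)$ for the colimit of the automorphism groups of the $T_i$ relative to their boundaries. Write $H^\infty$ for the sum of countably many copies of each $\mathrm{hyp}(P)$ with $P\in\mathcal H$.

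**Theorem A.** *Let $(\mathcal C,Q)$ be a Poincaré category with an exhaustive weight structure whose heart is preserved by the duality. Then saturated ind-forms exist, and for each of them the map*
$$\mathcal N(\partial T)[\mathcal M^{-1}]\longrightarrow\mathcal{GW}(\mathcal C,Q)$$
*is an equivalence. In particular, the map $\mathrm{BO}(T\oplus H^\infty)\to\mathcal{GW}(\mathcal C,Q)_0$ to the unit component is acyclic.*

*If $\Lambda$ is of finite type, the space of saturated Poincaré objects satisfies*
$$\mathrm{Pn}^{\mathrm{sat}}(\mathcal C,Q)[\mathcal M^{-1}]\simeq\mathcal{GW}(\mathcal C,Q).$$

By shifting weights, this covers all Poincaré categories of even dimension in the sense of [HS]. Corollary 6.1.1 gives a counterpart in odd dimensions. Example 6.3.2 shows that (a) cannot be omitted from Theorem A.

### 1.2. Moduli spaces of Poincaré objects

Call a Poincaré object *tight* if its Wu class is an isomorphism on negative homotopy groups, and write $\mathrm{Pn}^{\mathrm t}(\mathcal C,Q)$ for the space of these. For a map $N\to\Lambda$, let $Q_N=Q\times_\Lambda N$.

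**Theorem B.** *Let $(\mathcal C,Q)$ be as in Theorem A.*

1. *The map*
$$\mathrm{Pn}^{\mathrm t}(\mathcal C,Q)[\mathrm{Pn}^{\mathrm{ht}}(\mathcal C,Q)^{-1}]\longrightarrow\mathcal{GW}(\mathcal C,Q)$$
*is an equivalence if and only if some map $X\to\Lambda$ with $X\in\mathcal C$ is an isomorphism on negative homotopy groups.*
2. *There is an equivalence*
$$\mathrm{Pn}(\mathcal C,Q)[\mathcal M^{-1}]\simeq\coprod_{[N\to\Lambda]}\mathcal{GW}(\mathcal C,Q_N)_{h\mathrm{Aut}_\Lambda(N)}.$$
*The sum runs over equivalence classes of maps whose source is of finite type and whose fibre has homotopy only in negative degrees.*

Under (b), the tight objects are exactly those in the heart, and one may take $X=0$. Part (1) is then the weight theorem. Part (2) describes the stable homology of the automorphism group of an arbitrary Poincaré object, whether or not it lies in the heart.

This description can be made effective. Suppose that every object of $\mathcal H$ is a retract of a finite sum of copies of some $P\neq0$. Suppose also that $P$ carries a non-degenerate $\epsilon$-symmetric pairing in the homotopy category, with $\epsilon=\pm1$; replacing $P$ by $P\oplus DP$ always achieves this. Then $R=\pi_0\mathrm{End}(P)$ is a ring with anti-involution. Let $u$ be its unitary stable rank for the minimal form parameter, as in [Fri].

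**Theorem C.** *In this situation let $X$ be any Poincaré object, and let $N\to\Lambda$ index the summand containing it. Then*
$$\mathrm{BAut}(X\oplus\mathrm{hyp}(P)^g)\longrightarrow\mathcal{GW}(\mathcal C,Q_N)_{h\mathrm{Aut}_\Lambda(N)}$$
*induces an isomorphism onto the integral homology of a component in all degrees $i$ with $2i\le g-u-2$.*

Stability for quadratic modules over discrete rings is due to Friedrich [Fri], extending work of Mirzaii and van der Kallen, and we use her connectivity theorem. Nadig [Nad] treats symmetric forms over a class of principal ideal domains. We do not claim that the range in Theorem C is optimal.

### 1.3. Stable stability

Hebestreit and Steimle transport the parametrised surgery of [GRW14] to algebra. Their surgery on objects needs (b), but their surgery on morphisms does not. We use only the latter. In place of the former, we show that moduli spaces of saturated forms become invariant under gluing on suitable cobordisms once $\mathcal M$ is inverted.

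For manifolds, this strategy is due to Galatius and Randal-Williams [GRW17], following Tillmann. We also take from [GRW17] the resolution by parallel handles and the use of Moore–Postnikov factorisations. Ind-forms play the role of the universal ends of [GRW14]. The treatment of the Wu class as a tangential structure goes back to Weiss [Wei], and saturation corresponds to Kreck's normal smoothings [Kre].

### 1.4. Organisation of the paper

Section 2 collects the results we quote. Section 3 constructs saturated forms and shows that their category is contractible. Section 4 analyses the surgery complexes, and Section 5 proves Theorem A. Section 6 deduces Theorems B and C and gives the examples.

### 1.5. Notations and conventions

Categories are $\infty$-categories. We write $Y/X$ for a cofibre and often omit $(\mathcal C,Q)$ from the notation. A map of spaces is $k$-connected if its fibres are $(k-1)$-connected. A space is $(-1)$-connected if it is non-empty, and lower connectivity conditions are vacuous.

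## 2. Recollections on Poincaré categories

### 2.1. Weight structures and linear parts

For $E\in\mathrm{Ind}(\mathcal C)=\mathrm{Fun}^{\mathrm{ex}}(\mathcal C^{\mathrm{op}},\mathrm{Sp})$, let $\pi_iE$ be the functor $P\mapsto\pi_iE(P)$ on $\mathcal H$. Since $\mathcal C$ is the stable envelope of $\mathcal H$ [HS, §3.1], these are the homotopy groups of a $t$-structure. We write $E\ge n$ if $E$ is $n$-connective. On $\mathcal C$ this agrees with connectivity in the weight structure.

The notation $X\le m$ is reserved for objects of $\mathcal C$ and refers to weights. If $X\le m$ and $E\ge n$, then $\hom(X,E)$ is $(n-m)$-connective. A weight decomposition of its cofibre factors every map $L\to N$ in $\mathcal C$ as
$$L\to K\to N,\qquad K/L\le0,\quad N/K\ge1.\tag{1}$$

Put $B(X,Y)=\hom(X,DY)$ and $Q^{\mathrm q}(X)=B(X,X)_{hC_2}$. There is a fibre sequence
$$Q^{\mathrm q}\longrightarrow Q\longrightarrow\Lambda.$$
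By (a), $B(X,Y)$ is $(-m-n)$-connective if $X\le m$ and $Y\le n$.

The functor $Q_N$ is a Poincaré structure with duality $D$ and linear part $N$. A $Q_N$-form is a $Q$-form with a lift of its Wu class to $N$. Hyperbolic forms lift canonically to $Q_0=Q^{\mathrm q}$, so their Wu classes vanish.

### 2.2. Algebraic surgery

The objects of $\mathrm{Cob}$ are the Poincaré objects of $Q^{[1]}$. Orthogonal sum makes it symmetric monoidal with unit $0$, and $\mathrm{End}(0)\simeq\mathrm{Pn}$. Reflection of cobordisms, $w\mapsto\bar w$, is a symmetric monoidal equivalence $\mathrm{Cob}^{\mathrm{op}}\simeq\mathrm{Cob}$ which fixes the objects.

A *surgery datum* on $Z\in\mathrm{Cob}$ is a map $V\to Z$ with a null-homotopy of the pulled back form. Surgery data form a right fibration $\mathrm{Surg}_Z\to\mathcal C_{/Z}$.

**2.2.1. Theorem** ([CDH⁺II], see [HS, §4.1]). *There is an equivalence $\mathrm{Surg}_Z\simeq\mathrm{Cob}_{Z/}$, natural in $Z$ and in the Poincaré category. It takes $V$ to its trace*
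$$Z\longleftarrow\chi(V)\longrightarrow Z_V,\qquad\chi(V)=\mathrm{fib}(Z\to(DV)[1]),\quad Z_V=\chi(V)/V.$$
*It takes $a\colon V\to V'$ to the cobordism $Z_V\leftarrow\chi(V')/V\to Z_{V'}$, whose left leg is induced by $Da$ and whose surgery datum has underlying object $V'/V$.*

The reflected trace of $V$ has a surgery datum with underlying object $DV$. Let $\mathrm{Cob}^+\subseteq\mathrm{Cob}$ be the wide subcategory of cobordisms with connective surgery datum.

**2.2.2. Theorem** ([HS, 8.1.1]). *The map $|\mathrm{Cob}^+|\to|\mathrm{Cob}|$ is an equivalence.*

This is the reflection of the first assertion of the cited theorem, for $d=m=0$. That assertion makes no assumption on $\Lambda$.

The category $\mathrm{Surg}_0$ is the category $\mathrm{He}$ of hermitian forms, and the result of surgery on a form $T$ is $\partial T$. A cobordism $w\colon0\leftarrow W\to Z$ thus has two descriptions. It is a form on $T=\mathrm{fib}(W\to Z)\simeq DW$, and, through $\bar w$, it is a surgery datum $W\to Z$.

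Let $\widetilde Z$ be the fibre of the Wu class $Z\to\Lambda[1]$. The linear part of its null-homotopy lifts every surgery datum on $Z$ to $\widetilde Z$. Over $T$, the form of $Z$ has both a tautological null-homotopy and one restricted from $W$. Their difference is the form on $T$. Hence the Wu class of $T$ is, up to sign, the map of fibres induced by the square from $W\to Z$ to $0\to\Lambda[1]$. Computing the total fibre in the other order gives
$$F_T\simeq\mathrm{fib}(W\to\widetilde Z).\tag{2}$$

### 2.3. Localisation of modules

Let $M$ be an $\mathbb E_\infty$-monoid and $A$ an $M$-module in spaces. Put $A[M^{-1}]=A\otimes_MM^{\mathrm{grp}}$. This construction preserves colimits and does not change modules on which $M$ acts by equivalences.

Choose representatives for $\pi_0M$. The *telescope* $A_\infty$ is the colimit of copies of $A$ over the finite subsets of $\pi_0M\times\mathbb N$, where an inclusion acts by adding the new elements. The transition maps are module maps and become invertible after localisation. Therefore
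$$A[M^{-1}]\simeq A_\infty[M^{-1}].\tag{3}$$

The resulting map $A_\infty\to A[M^{-1}]$ is acyclic. For $A=M$ this is the group completion theorem in the form of [RW], extended to uncountable $\pi_0M$ by filtered colimits. The general case follows from the bar construction, since acyclic maps are closed under colimits. The same holds for the telescope along a single element whose inversion makes $\pi_0M$ a group.

### 2.4. Semi-simplicial spaces

A map $Y\to Y'$ of semi-simplicial spaces is a *trivial fibration* if all matching maps
$$Y_p\to Y(\partial\Delta^p)\times_{Y'(\partial\Delta^p)}Y'_p$$
are surjective on $\pi_0$. If $Y\to*$ is a trivial fibration, then $|Y|$ is contractible [SAG, §A.5.3].

**2.4.1. Lemma.** *If all face maps of $Y$ are $k$-connected, with $k\ge0$, then so is $Y_0\to|Y|$.*

*Proof.* Passing to fibres over a point of $|Y|$, we may assume that $|Y|\simeq*$. The diagram $\tau_{\le k-1}Y$ inverts all morphisms, and $\Delta_{\mathrm{inj}}$ is weakly contractible. So $\tau_{\le k-1}Y_0\simeq\tau_{\le k-1}|Y|\simeq*$. ∎

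## 3. Saturated forms

### 3.1. Existence

The Wu class defines a right fibration $\mathrm{He}\to\mathcal C_{/\Lambda}$. It is classified by the functor
$$\Phi(X,v)=\mathrm{fib}_v\big(\Omega^\infty Q(X)\to\Omega^\infty\Lambda(X)\big).$$
Let $K$ be a cube in $\mathcal C_{/\Lambda}$, indexed by the subsets of a finite set $S$. Call it *cellular* if $c_J=K^J/\operatorname{colim}_{J'\subsetneq J}K^{J'}$ satisfies $c_J\le0$ for all $J\subseteq S$.

**3.1.1. Lemma.** *For a cellular cube, the map $\Phi(K^S)\to\lim_{J\subsetneq S}\Phi(K^J)$ is surjective on $\pi_0$.*

*Proof.* The map is a base change of $\Omega^\infty$ applied to
$$Q(K^S)\longrightarrow\lim Q(K^J)\times_{\lim\Lambda(K^J)}\Lambda(K^S).$$
The fibre of this map of spectra is the total fibre of the cube $Q^{\mathrm q}(K)$, and it suffices to show that this is connective. Homotopy orbits are exact and preserve connectivity, so we may consider $B(K,K)$ instead.

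The cube $K$ is a finite iterated extension of the cubes with value $c_J$ on the supersets of $J$ and value zero elsewhere. Thus $B(K,K)$ is an iterated extension of cubes with value $B(c_J,c_{J'})$ on the supersets of $J\cup J'$ and zero elsewhere. If $J\cup J'\ne S$, such a cube is constant in one direction, so its total fibre vanishes. Otherwise its total fibre is the connective spectrum $B(c_J,c_{J'})$. ∎

**3.1.2. Proposition.** *There is a saturated ind-form.*

*Proof.* The category $\mathcal C_{/\Lambda}$ is filtered, so it receives a cofinal functor from a directed poset $S$ [HTT, §5.3.1]. Choosing upper bounds by induction on cardinality gives a cofinal monotone map from the finite subsets of $S$ to $S$. Hence $\Lambda\simeq\operatorname{colim}_JN^J$, with $N^J\in\mathcal C$ and $J$ running through these subsets.

By induction on $|J|$, use (1) to choose factorisations
$$\operatorname*{colim}_{J'\subsetneq J}K^{J'}\to K^J\to N^J.$$
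The resulting diagram is cellular on every finite set. By Lemma 3.1.1 it lifts to $\mathrm{He}$, again by induction on $|J|$. Finally, $\Lambda/\operatorname{colim}K^J\simeq\operatorname{colim}N^J/K^J\ge1$. ∎

### 3.2. The category of saturated forms

**3.2.1. Lemma.** *Let $(T_i)$ be a filtered diagram in $\mathcal C_{/\Lambda}$ with $\operatorname{colim}\Lambda/T_i\ge1$. Every arrow $T_i\to N$ in $\mathcal C_{/\Lambda}$ maps, along some $i\to j$, to an arrow $T_j\to N'$ in $\mathcal C_{/\Lambda}$ with $N'/T_j\ge1$.*

*Proof.* Choose a weight decomposition $E'\to N/T_i\to E$ with $E'\le0$ and $E\ge1$. By compactness, the composite $E'\to\Lambda/T_j$ is null for some $i\to j$. So $N/T_i\to\Lambda/T_j$ factors through $E$. Take $N'=\Lambda\times_{\Lambda/T_j}E$. This is an extension of $E$ by $T_j$, and so lies in $\mathcal C$. ∎

**3.2.2. Proposition.** *If $\Lambda$ is of finite type, the full subcategory $\mathrm{He}^{\mathrm{sat}}\subseteq\mathrm{He}$ of saturated forms is weakly contractible.*

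*Proof.* Let $\mathcal J\subseteq\mathcal C_{/\Lambda}$ be the full subcategory of maps with connective fibre, and pick $T_0\in\mathcal J$. Given $L\in\mathcal C_{/\Lambda}$, apply Lemma 3.2.1 to the constant diagram $T_0$ and the arrow $T_0\to T_0\oplus L$. This gives a map $L\to N'$ with $N'\in\mathcal J$. By (1) we then find a map $L\to K$ with $K\in\mathcal J$ and $K/L\le0$.

Applying this successively to latching objects $L^n$ produces a functor $K\colon\Delta_{\mathrm{inj}}\to\mathcal J$ with $K^n/L^n\le0$.

For $T\in\mathcal J$, the obstruction to extending a map $L^n\to T$ over $\Lambda$ to $K^n$ lies in $\pi_{-1}\hom(K^n/L^n,F_T)=0$. So $\mathrm{Hom}_{\mathcal J}(K^\bullet,T)\to*$ is a trivial fibration, and its source has contractible realisation. By Quillen's Theorem A, $K^{\mathrm{op}}$ is cofinal. Therefore
$$|\mathrm{He}^{\mathrm{sat}}|\simeq\operatorname*{colim}_{\mathcal J^{\mathrm{op}}}\Phi\simeq|\Phi(K^\bullet)|.$$
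The faces of $K^n$, together with $0$ at the empty set, form a cellular cube. By Lemma 3.1.1, $\Phi(K^\bullet)\to*$ is a trivial fibration as well. ∎

## 4. Surgery complexes

### 4.1. A connectivity criterion

For a simplicial complex $K$, let $K^{\mathrm{ord}}$ be the semi-simplicial set of its simplices equipped with an ordering of their vertices. The next lemma is a space-valued variant of results on ordered complexes and on inflations, compare [RWW, AK].

**4.1.1. Lemma.** *Suppose that the link of every simplex of $K$ with $k\ge0$ vertices is $(n-k-1)$-connected, the link of the empty simplex being $K$. If $Y\to K^{\mathrm{ord}}$ is a trivial fibration, then $|Y|$ is $(n-1)$-connected.*

*Proof.* We use the following form of Quillen's fibre lemma. Let $G$ be a functor from a poset $\mathcal P$ of finite length to spaces. If $G(x)$ is $(t_x-1)$-connected and $\mathcal P_{>x}$ is $(m-t_x-2)$-connected for every $x$, then $\operatorname{colim}G\to|\mathcal P|$ is $m$-connected. To see this, replace the values of $G$ by points, starting from the top. Each replacement attaches a cone on the $(m-1)$-connected join $G(x)*|\mathcal P_{>x}|$.

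We may replace $K$ by its $n$-skeleton. For an ordered $p$-simplex $x$, the fibres of $Y$ over the faces of $x$ form a $(p+1)$-cube with terminal vertex a point. By assumption, all its positive-dimensional faces containing that vertex are $0$-cartesian. The dual Blakers–Massey theorem [Goo, Theorem 2.6] says that such a cube is $p$-cocartesian. Hence the part of $|Y|$ over the closed simplex $x$ is $(p-1)$-connected.

For an unordered $p$-simplex $\sigma$, the face poset $\mathcal P$ of $\sigma^{\mathrm{ord}}$ is the poset of injective words, which is shellable [BW]. So $\mathcal P$ is $(p-1)$-connected and $\mathcal P_{>x}$ is $(p-\dim x-2)$-connected. By the fibre lemma, the part of $|Y|$ over $\sigma^{\mathrm{ord}}$ is $(p-1)$-connected.

Finally, $|Y|$ is the colimit of these parts over the face poset of $K$. A second application of the fibre lemma shows that $|Y|\to|K|$ is $n$-connected. ∎

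### 4.2. Maps of surgery data

For $V,W\in\mathrm{Surg}_Z$, comparing null-homotopies gives a natural fibre sequence
$$\mathrm{Hom}_{\mathrm{Surg}_Z}(V,W)\longrightarrow\mathrm{Hom}_{\mathcal C_{/Z}}(V,W)\xrightarrow{\ o\ }\Omega^\infty Q(V).$$
Let $V^\bullet\colon\Delta_{\mathrm{inj}}\to\mathrm{Surg}_Z$ have underlying objects $U^{\oplus[p]}$, with the inclusions of summands as structure maps. Under the splitting $Q(U\oplus U)\simeq Q(U)^2\oplus B(U,U)$, write $\lambda(a_0,a_1)\in\pi_0B(U,U)$ for the last component of $o(a_0,a_1)$.

**4.2.1. Lemma.** *The matching maps of $\mathrm{Hom}_{\mathrm{Surg}_Z}(V^\bullet,W)$ are equivalences in degrees at least $2$. Two vertices $a_0,a_1$ bound an edge if and only if $\lambda(a_0,a_1)=0$.*

*Proof.* The cubes of summand inclusions are strongly cocartesian. The source of $o$ takes them to cartesian cubes in dimensions at least $2$. The target does so in dimensions at least $3$, since $Q$ is quadratic. This gives the first claim. The second follows from the splitting of $Q(U\oplus U)$. ∎

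### 4.3. Resolution by parallel surgery data

Let $\mathcal N(Z)\subseteq\mathrm{Hom}_{\mathrm{Cob}}(0,Z)$ be the space of saturated forms with boundary $Z$. Composition with a cobordism with surgery datum $S$ extends a form $T$ to a form $T'$ with
$$F_{T'}/F_T\simeq T'/T\simeq S.\tag{4}$$
Moreover, $F_{T\oplus\mathrm{hyp}(P)}\simeq F_T\oplus P\oplus DP$. Hence $\mathcal N$ is a functor from $\mathrm{Cob}^+$ to $\mathcal M$-modules. We put $\mathcal L(Z)=\mathcal N(Z)[\mathcal M^{-1}]$.

Let $U\le0$ be a surgery datum on $Z$. Pulling back along the fold map makes $U^{\oplus J}$ a surgery datum, functorially in all maps of finite sets $J$. Let $Z_p$ be the result of surgery on $U^{\oplus[p]}$. Taking traces and reflecting gives an augmented semi-simplicial object $Z_\bullet\to Z$. It lies in $\mathrm{Cob}^+$ because $DU\ge0$.

**4.3.1. Proposition.** *If $U\le-1$ or $U\in\mathcal H$, then $|\mathcal L(Z_\bullet)|\to\mathcal L(Z)$ is an equivalence.*

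*Proof.* Fix $T\in\mathcal N(Z)$, with associated surgery datum $W\to Z$. By reflection and Theorem 2.2.1, the fibre of $\mathrm{Hom}(0,Z_p)\to\mathrm{Hom}(0,Z)$ over $T$ is $\mathrm{Hom}_{\mathrm{Surg}_Z}(U^{\oplus[p]},W)$. A point $a$ corresponds to the restriction of the form on $T$ to the fibre of $Da\colon T\to(DU)^{\oplus[p]}$.

The fibre $Y_p(T)$ of $\mathcal N(Z_p)\to\mathcal N(Z)$ therefore consists of those $a$ for which
$$F_T\longrightarrow T\xrightarrow{Da}(DU)^{\oplus[p]}\tag{5}$$
is surjective on $\pi_0$.

Both $U$ and $W$ lift to $\widetilde Z$. By (2) and the vanishing of $\pi_{-1}\hom(U,F_T)$, there is a map $a\colon U\to W$ over $\widetilde Z$. For this map the image of $o(a)$ in $\pi_0\Lambda(U)$ vanishes. In other words,
$$o(a)\text{ lies in the image of }\pi_0Q^{\mathrm q}(U)\to\pi_0Q(U).\tag{6}$$

*The case $U\le-1$.* Here $DU\ge1$, so the condition on (5) is vacuous. Also $\pi_0Q^{\mathrm q}(U)=0=\pi_0B(U,U)$. By (6) and Lemma 4.2.1, $Y_\bullet(T)\to*$ is a trivial fibration. So already $|\mathcal N(Z_\bullet)|\to\mathcal N(Z)$ is an equivalence.

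*The case $0\neq U\in\mathcal H$.* By (3) it suffices to treat the map of telescopes. Its fibres are the realisations of
$$Y^\infty_\bullet=\operatorname{colim}Y_\bullet(T\oplus\mathrm{hyp}(P)).$$
Stabilisation replaces $W$ by $W\oplus\mathrm{hyp}(P)$. For $c\colon U^{\oplus J}\to\mathrm{hyp}(P)$ we have $o(a+c)=o(a)+c^*h$, where $h$ is the hyperbolic form. Sign conventions do not matter here, since $h\cong-h$.

Call a tuple in $\pi_0\mathrm{Hom}_{\mathcal C_{/Z}}(U,W)$ *isotropic* if $o$ vanishes on it, and *unimodular* if (5) is surjective on $\pi_0$. Both properties survive permuting and deleting entries. Isotropy also survives repeating an entry, by naturality of $o$ for fold maps. Unimodular tuples have distinct entries.

The tuples with both properties are thus the ordered simplices of a simplicial complex. Let $K$ be the union of these complexes under stabilisation. By Lemma 4.2.1, $Y^\infty\to K^{\mathrm{ord}}$ is a trivial fibration. By Lemma 4.1.1, it remains to show that the link of every simplex $\tau$ of $K$, possibly empty, is contractible.

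First, there is an $a$ such that $(\tau,a)$ is isotropic. If $\tau$ is non-empty, take one of its vertices. Otherwise take $a$ as in (6), and add a map $(1,\mu)\colon U\to U\oplus DU$ into a new hyperbolic summand. Every element of $\pi_0Q^{\mathrm q}(U)=(\pi_0B(U,U))_{C_2}$ has the form $(1,\mu)^*h$, so we can arrange that $o(a)=0$.

Now let $L$ be a finite subcomplex of the link, with vertices $a_1,\dots,a_r$. All data considered so far exist at a finite stage. Add $r+1$ further copies of $\mathrm{hyp}(U)$, and let $e_i$ and $f_i$, for $0\le i\le r$, be the inclusions of their summands $U$ and $DU$. Put
$$b_i=a_i+e_i\quad(1\le i\le r),\qquad b=a+e_0+\sum_{i=1}^rf_i\mu_i.$$
The class $\lambda(b,b_i)$ is the sum of $\lambda(a,a_i)$ and the pairing of $f_i\mu_i$ with $e_i$. So we can choose $\mu_i\colon U\to DU$ to make it vanish.

For a possibly empty simplex $\sigma$ of $L$, let $\sigma'$ be obtained by replacing each $a_i$ with $b_i$. We claim that
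$$\tau\cup\sigma\cup\sigma'\qquad\text{and}\qquad\tau\cup\sigma'\cup\{b\}$$
are simplices of $K$.

The first is isotropic because $h$ vanishes on the span of the $e_i$. The second is isotropic by the choice of $a$ and the $\mu_i$, and because $h$ vanishes on the span of $e_0,f_1,\dots,f_r$. For unimodularity, consider (5). The old summand surjects onto the coordinates indexed by $\tau\cup\sigma$. For $b_i\in\sigma'$, the summand $f_i$ maps isomorphically to the coordinate of $b_i$ and trivially to all others. The summand $f_0$ does the same for $b$. This proves the claim.

In particular, $b$ lies in the link. The inclusion of $L$ into the link is contiguous to the map $a_i\mapsto b_i$, which is contiguous to the constant map at $b$. Hence the link is contractible. ∎

## 5. Stable stability

### 5.1. Invariance under gluing

**5.1.1. Theorem.** *The functor $\mathcal L$ takes every morphism of $\mathrm{Cob}^+$ to an equivalence.*

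*Proof.* We show by induction on $k$ that all morphisms of $\mathrm{Cob}^+$ induce $k$-connected maps. This is vacuous for $k=-1$. Assume that it holds for $k$.

A morphism of $\mathrm{Cob}^+$ with target $Z$ is the reflected trace of a surgery datum $U\le0$ on $Z$. A weight decomposition $U'\to U$, with $U'\le-1$ and $U/U'\in\mathcal H$, factors this trace. So we may assume that $U\le-1$ or $U\in\mathcal H$. The morphism is then the augmentation $Z_0\rightsquigarrow Z$ of Section 4.3.

Let $p\ge1$, and let $d\colon Z_p\rightsquigarrow Z_{p-1}$ be the face map given by an inclusion $\iota\colon U^{\oplus[p-1]}\to U^{\oplus[p]}$. We claim that there is a morphism $s\colon Z_{p-1}\rightsquigarrow Z_p$ in $\mathrm{Cob}^+$ such that $\mathcal L(d\circ s)$ is an equivalence.

Suppose first that $U\le-1$. Folding the extra summand onto another one gives a retraction of $\iota$ in $\mathrm{Surg}_Z$. Its cofibre is $U[1]\le0$. The reflection $s$ of the associated cobordism therefore lies in $\mathrm{Cob}^+$, and $d\circ s\simeq\mathrm{id}$.

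Suppose next that $U\in\mathcal H$. A shear fixing the image of $\iota$ moves the extra summand into the kernel of the fold map. This identifies $U^{\oplus[p]}$ with the orthogonal sum of $U^{\oplus[p-1]}$ and the zero form on $U$. Let $t\colon0\rightsquigarrow\partial(U,0)$ be the trace of this zero form. Then
$$Z_p\simeq Z_{p-1}\oplus\partial(U,0),\qquad d\simeq\mathrm{id}\oplus\bar t.$$
Take $s=\mathrm{id}\oplus t$, which lies in $\mathrm{Cob}^+$ since $U\ge0$. The Poincaré object $\bar t\circ t$ is $\mathrm{hyp}(U)$. Indeed, the zero form lifts along $\mathrm{Hyp}(\mathcal C)\to(\mathcal C,Q)$ to the object $(U,0)$ of $\mathcal C\times\mathcal C^{\mathrm{op}}$, and there the corresponding composite has underlying object $(U,U)$. So $d\circ s$ acts on $\mathcal L(Z_{p-1})$ as the element $U\in\mathcal M$, which is invertible. This proves the claim.

By induction $\mathcal L(s)$ is $k$-connected, so $\mathcal L(d)$ is $(k+1)$-connected. Lemma 2.4.1 and Proposition 4.3.1 now show that
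$$\mathcal L(Z_0)\longrightarrow|\mathcal L(Z_\bullet)|\simeq\mathcal L(Z)$$
is $(k+1)$-connected. This completes the induction. ∎

### 5.2. Linear parts of finite type

**5.2.1. Theorem.** *If $\Lambda$ is of finite type, then for every $Z\in\mathrm{Cob}$ the map*
$$\mathcal N(Z)[\mathcal M^{-1}]\longrightarrow\mathrm{Hom}_{|\mathrm{Cob}|}(0,Z)$$
*is an equivalence. In particular $\mathrm{Pn}^{\mathrm{sat}}[\mathcal M^{-1}]\simeq\mathcal{GW}$, and saturated Poincaré objects exist.*

*Proof.* The monoid $\mathcal M$ acts invertibly on the target, so the map exists and is natural in $Z\in\mathrm{Cob}^+$. Both functors invert all morphisms, the source by Theorem 5.1.1. They therefore correspond to spaces over $|\mathrm{Cob}^+|$, and it suffices to show that both colimits are contractible.

The colimit of the target is the fibre of $|\mathrm{Cob}^+|\to|\mathrm{Cob}|$. It is contractible by Theorem 2.2.2.

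By (4), every map of saturated forms induces a morphism of $\mathrm{Cob}^+$. So the equivalence $\mathrm{He}\simeq\mathrm{Cob}_{0/}$ identifies the unstraightening of $\mathcal N$ with $\mathrm{He}^{\mathrm{sat}}$. The colimit of the source is thus $|\mathrm{He}^{\mathrm{sat}}|[\mathcal M^{-1}]$, which is contractible by Proposition 3.2.2. ∎

### 5.3. Arbitrary linear parts

*Proof of Theorem A.* The existence statement is Proposition 3.1.2, and the last statement is Theorem 5.2.1. Acyclicity follows from the main equivalence by Section 2.3. It remains to prove this equivalence for a given saturated ind-form $(T_i)_{i\in I}$.

*Approximating the Poincaré structure.* Consider the category of pairs consisting of $i\in I$ and an arrow $T_i\to N$ in $\mathcal C_{/\Lambda}$. It is a cocartesian fibration over $I$ with filtered fibres. Hence it is filtered and cofinal over $I$. The colimit of the objects $N$ is $\Lambda$, since this holds in each fibre.

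By Lemma 3.2.1, the full subcategory $\mathcal A$ of pairs with $N/T_i\ge1$ is again filtered, and is cofinal. For $\alpha=(i,T_i\to N_\alpha)\in\mathcal A$, put $Q_\alpha=Q_{N_\alpha}$ and $\mathrm{Cob}_\alpha=\mathrm{Cob}(\mathcal C,Q_\alpha)$. The form $T_i$ refines to a saturated $Q_\alpha$-form $T_\alpha$, compatibly in $\alpha$. Let $Z_\alpha\in\mathrm{Cob}_\alpha$ be its boundary.

We have $\operatorname{colim}Q_\alpha\simeq Q$. The cobordism category is defined by finite limits and the duality is constant, so $\operatorname{colim}\mathrm{Cob}_\alpha\simeq\mathrm{Cob}$. Mapping spaces commute with filtered colimits of categories. Consequently
$$\operatorname*{colim}_\alpha\mathrm{Hom}_{\mathrm{Cob}_\alpha}(0,Z_\alpha)\simeq\operatorname*{colim}_i\mathrm{Hom}_{\mathrm{Cob}}(0,\partial T_i)\tag{7}$$
as $\mathcal M$-modules, and likewise with the categories replaced by their realisations.

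Each $N_\alpha$ is of finite type, so Theorem 5.2.1 applies to $Z_\alpha$. It therefore suffices to show that the transition maps preserve saturated forms, and that (7) restricts to an equivalence $\operatorname{colim}\mathcal N(Z_\alpha)\simeq\mathcal N(\partial T)$.

*The transition maps.* Let $T'$ be any $Q_\alpha$-form with boundary $Z_\alpha$. For $\alpha\to\beta$, let $T'_\beta$ be its image, and let $F'_\beta\in\mathcal C$ be the fibre of $T'_\beta\to N_\beta$. We claim that
$$F'_\beta/F'_\alpha\ge0.\tag{8}$$

Write $Z_\alpha\leftarrow V\to Z_\beta$ for the transition cobordism. Put $G=\widetilde Z_\alpha\times_{Z_\alpha}V$, where $\widetilde Z_\alpha$ is formed using $N_\alpha$. The homotopy between the two forms on $V$ provides a map $G\to\widetilde Z_\beta$.

If $W\to Z_\alpha$ is the null-bordism corresponding to $T'$, then the one corresponding to $T'_\beta$ is $W\times_{Z_\alpha}V$. Its lift to $\widetilde Z_\beta$ is the composite
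$$W\times_{Z_\alpha}V\longrightarrow G\longrightarrow\widetilde Z_\beta.$$
The first map is a base change of $W\to\widetilde Z_\alpha$. By (2) we find $F'_\beta/F'_\alpha\simeq\mathrm{fib}(G\to\widetilde Z_\beta)$, which does not depend on $T'$. For $T'=T_\alpha$ it is the cofibre of a map of connective objects. This proves (8), and hence that transition maps preserve saturated forms.

*Detecting saturation at a finite stage.* The image of $T'$ under (7) lies in $\mathcal N(\partial T)$ exactly when $\operatorname{colim}_\beta F'_\beta\ge0$. By (8), this holds if some $F'_\beta$ is connective.

Conversely, suppose that the colimit is connective. Choose a weight decomposition $E'\to F'_\alpha\to E$ with $E'\le-1$ and $E\ge0$. By compactness, $E'\to F'_\beta$ is null for some $\beta$. Then $F'_\beta$ is a retract of $F'_\beta/E'$. The latter is an extension of $F'_\beta/F'_\alpha$ by $E$, so it is connective. Hence $T'_\beta$ is saturated. ∎

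## 6. Examples and applications

### 6.1. Applications to Grothendieck-Witt spaces

Every map $X\to\Lambda$ with $X\in\mathcal C$ factors as
$$X\longrightarrow N_X\longrightarrow\Lambda,\qquad N_X=X/\tau_{\ge0}\mathrm{fib}(X\to\Lambda).$$
The first map has connective fibre, and the fibre of the second has homotopy only in negative degrees. By orthogonality in the $t$-structure, the space of factorisations with these two properties is contractible.

*Proof of Theorem B.* We start with (2). Let $\mathcal G$ be the groupoid of maps $N\to\Lambda$ as in the statement. Uniqueness of the factorisation says that the map of $\mathcal M$-modules
$$\operatorname*{colim}_{N\in\mathcal G}\mathrm{Pn}^{\mathrm{sat}}(\mathcal C,Q_N)\longrightarrow\mathrm{Pn}(\mathcal C,Q)$$
has contractible fibres. Now invert $\mathcal M$ and apply Theorem 5.2.1.

In (1), the condition is necessary because $\mathcal{GW}$ is non-empty. Conversely, let $X\to\Lambda$ be as stated. Then $N_X\to\Lambda$ is also an isomorphism on negative homotopy groups. By Theorem 5.2.1 there is a saturated Poincaré object $X'$ for $Q_{N_X}$, and its image is tight for $Q$.

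Let $S$ be the ind-form which is the sum of countably many copies of every object of $\mathrm{Pn}^{\mathrm{ht}}$. Its underlying ind-object is connective, and its Wu class is surjective on $\pi_0$. Indeed, every $\ell\in\pi_0\Lambda(P)$ with $P\in\mathcal H$ lifts to $\pi_0Q(P)$, since $Q^{\mathrm q}(P)$ is connective. Adding this lift to the hyperbolic form on $P\oplus DP$ gives a Poincaré object whose Wu class restricts to $\ell$.

It follows that a Poincaré object $Y$ is tight if and only if $Y\oplus S$ is saturated. So $\mathcal N(\partial(X'\oplus S))$ is the telescope of the $\mathrm{Pn}^{\mathrm{ht}}$-module $\mathrm{Pn}^{\mathrm t}$. By Theorem A, its map to $\mathcal{GW}$ becomes an equivalence after inverting $\mathcal M$, and hence also after inverting all of $\mathrm{Pn}^{\mathrm{ht}}$. We conclude by (3). ∎

Up to a shift of weights, every Poincaré category of odd dimension has the form $(\mathcal C,Q^{[-1]})$ with $(\mathcal C,Q)$ as in Theorem A.

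**6.1.1. Corollary.** *For every saturated ind-form $T$, the homotopy orbits of $\mathcal N(\partial T)$ under $\mathcal M$ are equivalent to $|\mathrm{Cob}(\mathcal C,Q^{[-1]})|$.*

*Proof.* By Theorem A these are the orbits of $\mathcal{GW}(\mathcal C,Q)$ under $\mathcal M^{\mathrm{grp}}$, and $\mathcal M^{\mathrm{grp}}\simeq\Omega^\infty\mathrm K(\mathcal C)$ by [HS, 8.1.3]. Consider the Bott–Genauer fibre sequence [CDH⁺II]
$$\mathrm{GW}(\mathcal C,Q^{[-1]})\to\mathrm K(\mathcal C)\xrightarrow{\mathrm{hyp}}\mathrm{GW}(\mathcal C,Q).$$
Since $\mathrm K(\mathcal C)$ is connective, it identifies the orbits with $\Omega^{\infty-1}\mathrm{GW}(\mathcal C,Q^{[-1]})\simeq|\mathrm{Cob}(\mathcal C,Q^{[-1]})|$. ∎

### 6.2. The stable range

We use the following result of Friedrich [Fri, Theorem 3.4]. Let $V$ be a possibly singular quadratic module of Witt index at least $g$, over a ring of unitary stable rank $u$. Consider the poset of non-empty sequences of mutually orthogonal hyperbolic pairs in $V$. It is $\lfloor(g-u-3)/2\rfloor$-connected. The subposet of sequences orthogonal to a given one of length $k$ is $\lfloor(g-u-k-3)/2\rfloor$-connected.

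*Proof of Theorem C.* Put $H=\mathrm{hyp}(P)$ and $Y=X\oplus H^g$.

*The complex of hyperbolic summands.* Pulling back the form of $Y$ gives maps $\mathrm{Hom}(S,Y)\to\Omega^\infty Q(S)$, natural in $S\in\mathcal C$. On fibres over $0\in\Omega^\infty\Lambda(S)$ they induce
$$\mu\colon\mathrm{Hom}(S,F_Y)\to\Omega^\infty Q^{\mathrm q}(S).$$
We have $\pi_0B(P,P)\cong R$ and $\pi_0Q^{\mathrm q}(P)\cong R/\{r-\epsilon\bar r\}$. So the cases $S=P$ and $S=P\oplus P$ make $V=\pi_0\mathrm{Hom}(P,F_Y)$ a quadratic module. Its Witt index is at least $g$.

The space $\mathrm{Hom}_{\mathrm{He}}(H,Y)$ is the fibre of $\mu$ over the hyperbolic form. Its components therefore surject onto the hyperbolic pairs in $V$. Let $K$ be the complex of mutually orthogonal hyperbolic pairs. Applying Lemma 4.2.1 with $Z=0$ to the orthogonal sums $H^{\oplus[p]}$, we find that
$$\mathrm{Hom}_{\mathrm{He}}(H^{\oplus[\bullet]},Y)\longrightarrow K^{\mathrm{ord}}$$
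is a trivial fibration. A total order on the vertices exhibits $K$ and its links as retracts of Friedrich's posets. By Lemma 4.1.1, the realisation of the source is $\lfloor(g-u-3)/2\rfloor$-connected.

*The spectral sequence.* The rest is Quillen's standard argument. Let $X_g\subseteq\mathrm{Pn}$ be the component of $Y$, and let $A_p$ be its preimage under
$$\mathrm{Pn}\simeq\mathrm{Hom}_{\mathrm{Cob}}(\partial H^{\oplus[p]},0)\longrightarrow\mathrm{Hom}_{\mathrm{Cob}}(0,0).$$
This is a semi-simplicial space augmented over $A_{-1}=X_g$. All its face maps are homotopic to $-\oplus H$, and its fibre over $Y$ is the complex just studied.

If $g\ge u+3$, then $|A_\bullet|$ is connected. As $d_0$ and $d_1$ agree on components, $A_0$ is connected, so $A_0=X_{g-1}$. Iterating gives $A_p=X_{g-p-1}$ whenever $g-p\ge u+3$.

The abutment of the spectral sequence $E^1_{p,q}=\mathrm H_q(A_p)$, with $p\ge-1$, vanishes for $2(p+q)\le g-u-3$. Its first differential is stabilisation for even $p$ and zero for odd $p$.

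We show by induction on $i$ that $\mathrm H_i(X_{g-1})\to\mathrm H_i(X_g)$ is surjective for $2i\le g-u-2$ and bijective for $2i\le g-u-3$. The induction hypothesis gives
$$E^2_{p,q}=0\qquad\text{for }q<i,\quad p\ge1,\quad 2q+p\le g-u-3.$$
Higher differentials into the cokernel $E^2_{-1,i}$ start at $p+q=i$ with $p\ge1$, where $2q+p\le2i-1$. Those into the kernel $E^2_{0,i}$ start at $p+q=i+1$ with $p\ge2$, where $2q+p\le2i$. In the respective ranges both groups therefore survive to $E^\infty$, and so vanish.

Thus $\mathrm H_i(X_g)$ agrees with the homology of the telescope for $2i\le g-u-2$. Inverting $P$ makes $\pi_0\mathcal M$ a group, so Section 2.3 and Theorem B(2) identify this homology. ∎

### 6.3. Two examples

**6.3.1. Example.** Without (b) one has to leave the heart. Let $\mathcal C$ be the category of perfect complexes over $\mathbb Q$ with its usual duality and weights, and put
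$$Q=Q^{\mathrm q}\oplus\hom(-,\mathbb Q[1]\oplus\mathbb Q[-1]).$$
A Poincaré object $(X,q)$ comes with maps $v_\pm\colon X\to\mathbb Q[\pm1]$. The number
$$v_+\circ q_\sharp^{-1}\circ Dv_-\in\pi_0\mathrm{End}(\mathbb Q[1])=\mathbb Q$$
is additive. It vanishes on metabolic objects, because $q_\sharp^{-1}Dv_-$ factors through any Lagrangian and $v_+$ vanishes there. It therefore defines a homomorphism on $\pi_0\mathcal{GW}$.

This homomorphism vanishes on Poincaré objects in the heart. It does not vanish on the hyperbolic quadratic form on $\mathbb Q[1]\oplus\mathbb Q[-1]$, equipped with the identity as Wu class.

**6.3.2. Example.** Condition (a) cannot be omitted from Theorem A, even if $\Lambda=0$. Let $\mathcal D$ be the category of perfect complexes over a field. Give $\mathrm{Hyp}(\mathcal D)=\mathcal D\times\mathcal D^{\mathrm{op}}$ the weight structure whose heart consists of the pairs $(V[-1],V')$ with $V,V'$ vector spaces.

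The zero form is saturated. The saturated Poincaré objects correspond to the complexes $V[-1]\oplus V'$, and all are hyperbolic on objects of the heart. Hence $\pi_0\mathcal N(0)[\mathcal M^{-1}]\cong\mathbb Z^2$, whereas $\pi_0\mathcal{GW}\cong\mathrm K_0(\mathcal D)\cong\mathbb Z$.
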